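# Capacity and algorithmic threshold for the sparse perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the perceptron with variable selection: $M$ randomly labelled gaussian points in $N$ dimensions must be separated by a hyperplane that uses only $k$ coordinates, where $k/N\to0$. We show that the capacity is $(1+o(1))\,k\log_2(N/k)$, and that a linear-time algorithm finds a solution all the way up to capacity. The analogous result holds at every margin. More generally, when $k\log(N/k)/M\to c$, the empirical distributions of the $k$-sparse projections of the data fill out the ball of relative entropy $c$ around the standard gaussian, and every point of this ball can be reached in linear time.

If the nonzero weights are required to be equal, the same distributions occur, but Lipschitz algorithms reach only some of them. We determine exactly which ones. They are the endpoint laws of a Brownian motion whose drift has mean square at most $2c$ at every time. The entropy ball corresponds to imposing this bound only on average over time.

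## 1. Introduction

This paper concerns the **sparse perceptron**, also called the optimally diluted perceptron or the perceptron with variable selection. Informally, we are given $M$ data points with $N$ features and purely random labels, and we ask whether some $k$ of the features suffice to separate the two classes by a hyperplane. The answer tells us when a sparse classifier with zero training error can be explained by chance.

For a prescribed set of $k$ features, the threshold is $M=2k$ [Wen62, Cov65]. The question of how much is gained by choosing the features optimally goes back at least to [BEKS90], and was recently posed again in [XOK25]. Both works use the non-rigorous replica method. There is also a computational question, since the choice of features is a nonconvex problem with $\binom Nk$ candidates. **We answer both questions to leading order in the sparse limit $k/N\to0$. We also find the exact threshold for Lipschitz algorithms when the weights are binary.**

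We now fix notation. After multiplying each point by its label, the data form an $M\times N$ matrix $G$ with i.i.d. standard gaussian entries. We write $g^a$ for its rows and $g_j$ for its columns. The weight vector ranges over one of the sets
$$
S_{N,k}\equiv\{x\in\mathbb R^N:\|x\|=1,\ |\operatorname{supp}x|\le k\},\qquad
\Sigma_{N,k}\equiv\{k^{-1/2}\mathbf 1_I: I\subseteq[N],\ |I|=k\}.
$$
We call these **real weights** and **binary weights**. A **solution with margin** $\kappa\in\mathbb R$ is a vector $x$ with $(g^a,x)\ge\kappa$ for all $a\in[M]$. More generally, we study the empirical distribution
$$
\mu_G(x)\equiv\frac1M\sum_{a=1}^M\delta_{(g^a,x)}.
$$
Throughout the paper, $M,N,k\to\infty$ with
$$
\Lambda\equiv\log\frac Nk\to\infty,\qquad \Lambda\le k^{o(1)},\qquad \frac{k\Lambda}{M}\to c\in(0,\infty).\tag{1.1}
$$
This includes $k=N^{\theta}$ for any $\theta\in(0,1)$, and it allows $k/N$ to vanish arbitrarily slowly.

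The main results are described in §1.1, earlier work in §1.2, and the methods in §1.3. The remaining formal statements are in §1.4.

### 1.1. Main results

Let $\gamma$ be the standard gaussian measure on $\mathbb R$, and let $c_\kappa\equiv-\log\gamma([\kappa,\infty))$. By **linear time** we mean $O(MN)$ operations on real numbers.

**Theorem 1.1 (capacity of the sparse perceptron).** *Fix $\kappa\in\mathbb R$.*

*(a) If $c<c_\kappa$, then with high probability $S_{N,k}$ contains no solution with margin $\kappa$.*

*(b) If $c>c_\kappa$, then a linear-time algorithm finds such a solution with high probability.*

Since $c_0=\log2$, the capacity at zero margin is $M=(1+o(1))\,k\log_2(N/k)$. Part (a) is a standard first moment bound. The content of the theorem is that this bound is attained, and attained efficiently.

**Remark 1.2 (proportional sparsity).** The works [BEKS90, XOK25] take $k=\rho N$ and $M=\alpha N$ with $\rho,\alpha$ fixed. Since $\Lambda$ may diverge arbitrarily slowly in (1.1), a diagonal argument shows that the critical $\alpha$ at zero margin is $(1+o(1))\rho\log_2(1/\rho)$ as $\rho\to0$, both for existence and for our algorithm. We do not determine the capacity at fixed $\rho$.

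Theorem 1.1 comes from a description of all the possible measures $\mu_G(x)$. Write $\mathsf{KL}(\mu)$ for the relative entropy of $\mu$ with respect to $\gamma$, and $\mathbb W_p$ for the $p$-Wasserstein distance.

**Definition 1.3 (drifts and endpoint measures).** Let $B$ be a Brownian motion with respect to some filtration. A **drift** is a progressively measurable process $b$ with $\mathbb E\int_0^1b_t^2\,dt<\infty$. Let $\mu(b)$ be the law of $B_1+\int_0^1b_t\,dt$. Allowing the filtered probability space to vary, define
$$
\mathcal K(c)\equiv\{\mu:\mathsf{KL}(\mu)\le c\},\qquad
\mathcal M(c)\equiv\overline{\{\mu(b):\mathbb E[b_t^2]\le2c\text{ for a.e. }t\}},
$$
where the closure is in $\mathbb W_2$.

By a theorem of Föllmer [Föl85] (see [Leh13, §2]),
$$
\mathsf{KL}(\mu)=\inf\Big\{\frac12\int_0^1\mathbb E[b_t^2]\,dt:\mu(b)=\mu\Big\},\tag{1.2}
$$
and the infimum is attained when it is finite. So $\mathcal K(c)$ and $\mathcal M(c)$ impose the same **budget** on the drift, the first on average over time and the second at each time.

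**Theorem 1.4 (informal).** *For both real and binary weights, the possible limits of $\mu_G(x)$ form the set $\mathcal K(c)$. With real weights, all of them can be reached in linear time. With binary weights, Lipschitz algorithms reach exactly $\mathcal M(c)$.*

The formal versions are Theorems 1.7 and 1.8. We record two examples of the resulting gap. Let
$$
\ell_\kappa(x)\equiv\frac1M\sum_{a=1}^M\big(\kappa-(g^a,x)\big)_+,\qquad
c^{\rm Lip}_\kappa\equiv\inf\Big\{c:\inf_{\mu\in\mathcal M(c)}\int(\kappa-y)_+\,d\mu(y)=0\Big\},
$$
and let $\lambda(c)\in(0,1)$ solve $\lambda-1-\log\lambda=2c$.

**Corollary 1.5 (algorithmic thresholds for binary weights).**

*(a) We have $c_\kappa<c_\kappa^{\rm Lip}<\infty$. If $c>c_\kappa$, the minimum of $\ell_\kappa$ over $\Sigma_{N,k}$ tends to zero in probability. If $c>c_\kappa^{\rm Lip}$, Lipschitz algorithms can make $\ell_\kappa$ arbitrarily small. If $c<c_\kappa^{\rm Lip}$, every Lipschitz algorithm has $\ell_\kappa\ge\delta(c,\kappa)>0$ with high probability.*

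*(b) The minimum of $\|Gx\|^2/M$ tends in probability to $\lambda(c)$, over either $S_{N,k}$ or $\Sigma_{N,k}$. Over $S_{N,k}$ this value can be approached in linear time. Over $\Sigma_{N,k}$ the infimum of the values reached by Lipschitz algorithms is $(1-\lambda(2c))^2/(8c)$.*

For large $c$, the two values in (b) are asymptotic to $e^{-1-2c}$ and $1/(8c)$.

### 1.2. Background and related work

**1.2.1. Diluted perceptrons.** Bouten, Engel, Komoda and Serneels [BEKS90] gave a replica symmetric prediction for the capacity under optimal dilution. Xu, Ohzeki and Kabashima [XOK25] instead count the feasible sets of features by the replica method. They find that their solution is unstable once $M>2k$, and they use a heuristic search in their experiments. Binary weights were studied by similar methods in [GuS90, LK97]. In the worst case, finding a sparsest separator is NP-hard [AK98].

**1.2.2. Sparse projections.** Bickel, Kur and Nadler [BKN18] showed that all sufficiently sparse projections of gaussian data are asymptotically gaussian. Theorem 1.7 describes the critical scale at which this stops being true. Union bounds for extreme sparse singular values at this scale appear in [BT14]. For least squares regression on pure noise with binary coefficients, Gamarnik and Zadik [GZ22] estimated the optimum by a conditional second moment argument. Our existence proof for binary weights is a variant of that method, combined with a concentration step as in [Fri90].

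**1.2.3. Previous algorithms.** The idea of selecting gaussian columns in stages, by their correlation with a target direction and with stage-dependent weights, comes from sparse regression codes. There it attains the gaussian rate-distortion function for squared error [KRG10, VST14, RV26]. Ohayon, Manor, Michaeli and Elad [OMME25] used such selections to steer diffusion models. Our algorithm steers along the optimal drift in (1.2), which makes it optimal for every target distribution. Its final correction phase follows the multiscale strategy of Kim and Roche [KR98].

**1.2.4. Hardness.** Barriers to stable algorithms are usually proved through the overlap gap property [GS17]. Its branching version gives exact thresholds for Lipschitz algorithms in spin glasses [HS25]. Huang, Sellke and Sun [HSS26] characterized the projections reachable by Lipschitz algorithms for dense weights and $M\asymp N$. We use their device of following the Doob martingale of the output while $G$ is revealed as a Brownian motion, and viewing one inner product as a controlled process. Their theorem does not cover (1.1), and the control problem here is different: only the drift can be controlled. Our Lemma 2.2 is a form of Subag's uniform concentration over many orthogonal directions [Sub24].

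### 1.3. Ideas of the proofs

Suppose we select $\rho k$ fresh columns that are best aligned with a given direction in $\mathbb R^M$, and give them equal weights of total square $\delta$. Their contribution to $Gx$ is gaussian noise of variance $\delta$, plus a shift in that direction with root mean square entry $(2c\rho\delta)^{1/2}$. To simulate a drift $b_t$ for time $\delta$, we therefore need
$$
\rho=\frac{\delta\,\mathbb E[b_t^2]}{2c}.
$$
With real weights, the only restriction is that the fractions $\rho$ sum to at most one. By (1.2), this gives all of $\mathcal K(c)$. With binary weights we are forced to take $\rho=\delta$, which gives $\mathcal M(c)$.

For the converse, call a column **active** once its conditional probability of being selected reaches a small constant $\eta$. We split its contribution into a part of weight $\eta$, added on activation, and a martingale part. The first parts obey the drift budget by a union bound. The martingale parts are supported on $O(k)$ columns, and the Lipschitz condition spreads their covariance over many directions. A direct Itô calculation then shows that they add up to an uncontrolled Brownian motion.

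### 1.4. Formal definitions and statements

**Definition 1.6 (Lipschitz algorithms).** A **Lipschitz algorithm** for binary weights is a sequence of maps $\mathcal A:\mathbb R^{M\times N}\to\mathbb R^N$ such that

- $\|\mathcal A(G)-\mathcal A(G')\|\le L\|G-G'\|_F$ for all $G,G'$, where $L=L_N\to0$;
- $\operatorname{dist}(\mathcal A(G),\Sigma_{N,k})\to0$ in probability.

Its **output** $\sigma=\sigma(G)$ is a point of $\Sigma_{N,k}$ nearest to $\mathcal A(G)$.

If the weights are rescaled to lie in $\{0,1\}$, this permits any Lipschitz constant $o(k^{1/2})$. In particular it permits every dimension-free constant.

**Theorem 1.7 (real weights).** *Let $\epsilon>0$.*

*(a) With high probability, $\mathbb W_1(\mu_G(x),\mathcal K(c))\le\epsilon$ for all $x\in S_{N,k}$.*

*(b) For each $\mu\in\mathcal K(c)$, a linear-time algorithm finds with high probability some $x\in S_{N,k}$ with $\mathbb W_2(\mu_G(x),\mu)\le\epsilon$.*

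**Theorem 1.8 (binary weights).** *Let $\epsilon>0$.*

*(a) For each $\mu\in\mathcal K(c)$, with high probability some $x\in\Sigma_{N,k}$ has $\mathbb W_2(\mu_G(x),\mu)\le\epsilon$.*

*(b) For each $\mu\in\mathcal M(c)$, there is a Lipschitz algorithm whose output satisfies $\mathbb W_2(\mu_G(\sigma),\mu)\le\epsilon$ with high probability. It agrees with a linear-time algorithm with high probability.*

*(c) For any Lipschitz algorithm, every subsequence has a further subsequence along which $\mathbb W_1(\mu_G(\sigma),\nu)\to0$ in probability, for some deterministic $\nu\in\mathcal M(c)$.*

### 1.5. Organization

- Section 2 proves uniform estimates on sparse submatrices, and Theorem 1.7(a).
- Section 3 constructs the greedy algorithm and proves Theorems 1.7(b) and 1.8(b).
- Section 4 turns approximate solutions into exact ones, proving Theorem 1.1.
- Section 5 proves the existence result, Theorem 1.8(a).
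- Section 6 proves the hardness result, Theorem 1.8(c).
- Section 7 deduces Corollary 1.5.

## 2. Uniform estimates on sparse submatrices

In this section we prove two bounds that hold for all sets of $O(k)$ columns at once, and then the first moment bound.

All statements are for $N$ large enough. For random quantities, $o(\cdot)$ is meant in probability. We write $G_T$ and $g^a_T$ for restrictions to the columns in $T$. By (1.1) we have $k=o(M)$, $M=k^{1+o(1)}$ and $\log N=o(M)$. Also, for fixed $R>0$,
$$
\#\{T\subseteq[N]:|T|\le Rk\}\le e^{(Rc+o(1))M}.\tag{2.1}
$$

**Lemma 2.1.** *Fix $R>0$. With probability at least $1-e^{-M}$, every $T$ with $|T|\le Rk$ satisfies $\|G_T\|_{\rm op}\le(3+\sqrt{2Rc})\sqrt M$.*

*Proof.* We have the standard bound $\mathbb P(\|G_T\|_{\rm op}\ge\sqrt M+\sqrt{|T|}+s)\le e^{-s^2/2}$. Take $s=(1.9+\sqrt{2Rc})\sqrt M$ and sum over $T$ using (2.1). ∎

**Lemma 2.2.** *Fix $R>0$. There is $C=C(R,c)$ such that for each fixed integer $K\ge1$, the following holds with probability at least $1-2e^{-M}$. For every $T$ with $|T|\le Rk$ and every positive semidefinite $Q\in\mathbb R^{T\times T}$,*
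$$
\frac1M\sum_{a=1}^M\big|(g^a_T,Qg^a_T)-\operatorname{tr}Q\big|\le C\Big(\frac{\operatorname{tr}Q}{\sqrt K}+K\|Q\|_{\rm op}\Big).\tag{2.2}
$$

*Proof.* We may assume $|T|=\lfloor Rk\rfloor\ge K$. For $V\in\mathbb R^{T\times K}$ with orthonormal columns, let
$$
F(V)\equiv\Big(\sum_a\big(\|V^\top g_T^a\|-\sqrt K\big)^2\Big)^{1/2}.
$$
This is a $1$-Lipschitz function of the standard gaussian matrix $G_TV$. Since $(y-\sqrt K)^2\le(y^2-K)^2/K$ for $y\ge0$, we have $\mathbb E[F(V)^2]\le2M$. Hence $\mathbb P(F(V)\ge(2+s)\sqrt M)\le e^{-s^2M/2}$.

For each $T$, the matrices $V$ have a $1$-net in Frobenius norm of size $e^{O(k)}=e^{o(M)}$. Moreover $|F(V)-F(V')|\le\|G_T\|_{\rm op}\|V-V'\|_F$. Take $s^2/2=Rc+2$, and apply a union bound together with Lemma 2.1. With probability at least $1-2e^{-M}$ we get $F(V)\le C\sqrt M$ for all $T,V$, where $C$ does not depend on $K$. By Cauchy--Schwarz, after adjusting $C$,
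$$
\sum_a\big|\|V^\top g^a_T\|^2-K\big|\le F(V)\big(F(V)+2\sqrt{KM}\big)\le C\sqrt K M.\tag{2.3}
$$

Given $Q$, choose signs $s_a$ so that the sum in (2.2) equals $\operatorname{tr}(QW)$, where $W=\sum_as_a(g_T^a(g_T^a)^\top-I)$. Let $\omega_1\ge\omega_2\ge\cdots$ be the eigenvalues of $W$. Then $\omega_1\le\|G_T\|_{\rm op}^2+M\le CM$. Applying (2.3) to the top $K$ eigenvectors gives $\omega_K\le CM/\sqrt K$. Expanding in the eigenbasis of $W$,
$$
\operatorname{tr}(QW)\le K(\omega_1)_+\|Q\|_{\rm op}+(\omega_K)_+\operatorname{tr}Q,
$$
and (2.2) follows. ∎

We will use that $\mathsf{KL}$ is weakly lower semicontinuous. We also use that the laws with second moment at most a given constant form a compact set, on which weak and $\mathbb W_1$ convergence agree. Second moments are bounded on $\mathcal K(c)$ by (1.2), so $\mathcal K(c)$ is $\mathbb W_1$-compact.

*Proof of Theorem 1.7(a).* Let $C=3+\sqrt{2c}$. Let $\mathcal E$ be the set of laws $\nu$ with second moment at most $C^2$ and $\mathbb W_1(\nu,\mathcal K(c))\ge\epsilon/2$. This set is compact and disjoint from $\mathcal K(c)$, so $\inf_{\mathcal E}\mathsf{KL}>c$. By Sanov's theorem there is $\delta>0$ with $\mathbb P(\mu_G(x)\in\mathcal E)\le e^{-(c+\delta)M}$ for each fixed unit vector $x$.

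For each support of size $k$, take an $\epsilon/(2C)$-net of the corresponding unit sphere. These nets have $e^{(c+o(1))M}$ points in total, so with high probability none of these points has $\mu_G(x)\in\mathcal E$. On the event of Lemma 2.1 with $R=1$, every $\mu_G(x)$ has second moment at most $C^2$. On the same event, moving $x$ to the nearest point of its net changes $\mu_G(x)$ by at most $\epsilon/2$ in $\mathbb W_2$. The claim follows. ∎

## 3. Matching greedy algorithms

In this section we prove Theorems 1.7(b) and 1.8(b). We discretize the drift in §3.1, define and analyze the iteration in §3.2, and check the Lipschitz property in §3.3.

### 3.1. Discretization

**Lemma 3.1.** *Let $b$ be a drift and $\epsilon>0$. There exist $D$ and bounded Lipschitz piecewise linear functions $\beta_d:\mathbb R^d\to\mathbb R$, $1\le d\le D$, with the following properties. For i.i.d. standard gaussians $Z_0,\dots,Z_D$, let*
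$$
X\equiv\sum_{d=1}^D\Big(\frac{\beta_d(Z_0,\dots,Z_{d-1})}{D}+\frac{Z_d}{\sqrt D}\Big),\qquad s_d\equiv\mathbb E\big[\beta_d(Z_0,\dots,Z_{d-1})^2\big].\tag{3.1}
$$
*Then $\mathbb W_2(\operatorname{Law}(X),\mu(b))\le\epsilon$ and all $s_d>0$. Moreover:*

*(i) if $\int_0^1\mathbb E[b_t^2]\,dt\le2c$, then $D^{-1}\sum_ds_d<2c$;*

*(ii) if $\mathbb E[b_t^2]\le2c$ for a.e. $t$, then $s_d<2c$ for every $d$.*

*Proof.* Set $Z_d=\sqrt D(B_{d/D}-B_{(d-1)/D})$. Set $\tilde\beta_1=0$ and $\tilde\beta_{d+1}=D\int_{(d-1)/D}^{d/D}b_t\,dt$. The sum (3.1), formed with the $\tilde\beta_d$, omits only the drift on the last interval. This error has $L^2$ norm $O(D^{-1/2})$. Jensen's inequality gives the non-strict forms of (i) and (ii).

Each $Z_d$ is independent of $(\tilde\beta_1,\dots,\tilde\beta_d,Z_1,\dots,Z_{d-1})$. We can therefore generate the joint law in order, drawing each $\tilde\beta_d$ from its conditional law with a fresh uniform variable. All these uniform variables can be extracted from one independent gaussian $Z_0$. So we may assume that $\tilde\beta_d$ is a measurable function of $Z_0,\dots,Z_{d-1}$. Multiply it by a constant slightly less than one, and approximate it in $L^2$ by a nonzero compactly supported piecewise linear function. ∎

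### 3.2. The iteration

Choose $\rho_d>0$ and $\theta_d\in(0,1)$ with
$$
\frac{s_d}{D}=2c\rho_d\theta_d.\tag{3.2}
$$
For **real weights** we are in case (i). We take all $\theta_d$ close enough to one that $\sum_d\rho_d<1$. For **binary weights** we are in case (ii). We take $\rho_d=1/D$ and $\theta_d=s_d/(2c)$.

Let $\tau_d\equiv(2\theta_d\Lambda)^{1/2}$. Reserve disjoint blocks of columns $\mathcal B_d\subseteq[N]\setminus\{1\}$ with
$$
|\mathcal B_d|=\Big\lceil\frac{\rho_dk}{\gamma([\tau_d,\infty))}\Big\rceil=ke^{(\theta_d+o(1))\Lambda}=o(N).
$$
Let $\psi(y)\equiv\min\{1,y_+\}$ and $z^0\equiv g_1$. For $d=1,\dots,D$, define
$$
\begin{aligned}
v^d&\equiv\beta_d(z^0,\dots,z^{d-1})\in\mathbb R^M,\qquad u^d\equiv v^d/\|v^d\|,\\
x^d_j&\equiv(D\rho_dk)^{-1/2}\,\psi\big(\Lambda[(g_j,u^d)-\tau_d]\big)\,\mathbf 1\{j\in\mathcal B_d\},\\
z^d&\equiv\sqrt D\,\big(Gx^d-v^d/D\big).
\end{aligned}\tag{3.3}
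$$
Here $\beta_d$ acts coordinatewise, and $u^d$ is a fixed unit vector if $v^d=0$. Let $x\equiv\sum_dx^d$. This is computed in linear time.

**Proposition 3.2.** *The vector $x^d$ has $(\rho_d+o(1))k$ nonzero entries, and all but $o(k)$ of them equal $(D\rho_dk)^{-1/2}$. Moreover, $\mathbb W_2(\mu_G(x),\operatorname{Law}(X))\to0$ in probability.*

*Proof.* We construct independent standard gaussian vectors $\xi^0,\dots,\xi^D\in\mathbb R^M$ with $\|z^d-\xi^d\|=o(\sqrt M)$. Take $\xi^0=z^0$, and suppose the construction is done up to step $d-1$. Since $\beta_d$ is Lipschitz, the law of large numbers gives $\|v^d\|^2/M\to s_d$.

Condition on the earlier steps. The scores $(g_j,u^d)$, $j\in\mathcal B_d$, are i.i.d. with law $\gamma$. Since $\tau_d\to\infty$ and $\tau_d/\Lambda\to0$, we have
$$
\gamma([\tau_d+1/\Lambda,\infty))=(1+o(1))\,\gamma([\tau_d,\infty)).
$$
The first assertion follows by Chebyshev's inequality. In particular $\|x^d\|^2\to1/D$. The total overshoot $\sum_{j\in\mathcal B_d}((g_j,u^d)-\tau_d)_+$ has expectation $O(k/\tau_d)$. Using (3.2), we conclude that
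$$
(Gx^d,u^d)=(1+o(1))\frac{\rho_dk\tau_d}{(D\rho_dk)^{1/2}}=(1+o(1))\frac{\sqrt{s_dM}}{D}=\frac{\|v^d\|}{D}+o(\sqrt M).
$$

The components of the columns orthogonal to $u^d$ are independent of the scores. So the component of $Gx^d$ orthogonal to $u^d$ is $\|x^d\|$ times a standard gaussian vector on $(u^d)^\perp$. Add to this gaussian vector an independent standard gaussian multiple of $u^d$, and call the result $\xi^d$. It is independent of the earlier steps, and $\|z^d-\xi^d\|=o(\sqrt M)$.

Finally, $Gx=\sum_d(v^d/D+z^d/\sqrt D)$ is within $o(\sqrt M)$ of a vector whose entries are i.i.d. copies of $X$. This gives the second assertion. ∎

*Proof of Theorem 1.7(b).* By (1.2), $\mu=\mu(b)$ for a drift as in Lemma 3.1(i). Run (3.3) with the parameters for real weights. By Proposition 3.2, $\|x\|\to1$, and $|\operatorname{supp}x|\le k$ with high probability. Output $x/\|x\|$. ∎

### 3.3. The Lipschitz property

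*Proof of Theorem 1.8(b).* We may assume that $\mu=\mu(b)$ with $b$ as in Lemma 3.1(ii). Run (3.3) with the parameters for binary weights. By Proposition 3.2, $x$ is within $o(1)$ of its nearest point $\sigma\in\Sigma_{N,k}$. With high probability $x-\sigma$ has at most $3k$ nonzero entries, so $\mathbb W_2(\mu_G(x),\mu_G(\sigma))\to0$ by Lemma 2.1.

Let $\mathcal U$ be the set of matrices that satisfy the bound of Lemma 2.1 with $R=4$, and for which $\|v^d\|^2\ge s_dM/2$ and $|\operatorname{supp}x^d|\le2k$ for all $d$. Then $\mathbb P(G\in\mathcal U)\to1$. Take $G,\tilde G\in\mathcal U$, and let $\Delta=\|G-\tilde G\|_F$.

Suppose that $\|z^i-\tilde z^i\|\le\ell\Delta$ for all $i<d$, with $\ell\ge1$. Then $\|u^d-\tilde u^d\|\le C\ell\Delta/\sqrt M$. If $T$ is the union of the supports of $x^d$ and $\tilde x^d$, then
$$
\|x^d-\tilde x^d\|\le\frac{C\Lambda}{\sqrt k}\big\|G_T^\top u^d-\tilde G_T^\top\tilde u^d\big\|\le\frac{C\Lambda\ell\Delta}{\sqrt k}.
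$$
Since $M/k=O(\Lambda)$, it follows that
$$
\|z^d-\tilde z^d\|\le C\big(\sqrt M\|x^d-\tilde x^d\|+\ell\Delta\big)\le C\Lambda^{3/2}\ell\Delta.
$$
By induction, $G\mapsto x$ is Lipschitz on $\mathcal U$ with constant $O(\Lambda^{2D}k^{-1/2})$. This tends to zero by (1.1). Kirszbraun's theorem extends the map to all matrices with the same constant. ∎

## 4. Exact solutions up to capacity

In this section we prove Theorem 1.1. The main task is to repair the constraints left violated by the algorithm of Section 3.

*Proof of Theorem 1.1(a).* Every law supported on $[\kappa,\infty)$ has relative entropy at least $c_\kappa$. By compactness, $\int(\kappa-y)_+\,d\mu(y)$ is therefore bounded away from zero on $\mathcal K(c)$. Now apply Theorem 1.7(a). ∎

*Proof of Theorem 1.1(b).* **Initial phase.** Choose $h>0$ and $c'$ with $c_{\kappa+3h}<c'<c$. Apply Theorem 1.7(b) to the first half of the columns, with sparsity $\lfloor c'k/c\rfloor$. Take the target to be $\gamma$ conditioned on $[\kappa+3h,\infty)$, which has relative entropy $c_{\kappa+3h}$. We obtain a unit vector $x^0$ with
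$$
\|(\kappa+3h-Gx^0)_+\|\le\epsilon\sqrt M,
$$
where $\epsilon>0$ will be chosen below.

**Correction rounds.** Let $\rho\equiv(1-c'/c)/4$ and $I\equiv\lceil\log_2\log_2M\rceil$. Define
$$
\kappa_i\equiv\kappa+h+2^{1-i}h,\qquad r^i\equiv(\kappa_i-Gx^i)_+,\qquad\epsilon_i\equiv\frac{\|r^i\|}{\sqrt M},\qquad k_i\equiv\lceil2^{-i}\rho k\rceil.
$$
Round $i$, for $0\le i<I$, examines $\lceil k_ie^{\Lambda/2}\rceil$ fresh columns and uses at most $k_i$ of them. Altogether the rounds examine $o(N)$ columns, and the final support has size at most $c'k/c+2\rho k+I\le k$.

If $r^i=0$, set $x^{i+1}=x^i$, so that $r^{i+1}=0$. Otherwise let $u=r^i/\|r^i\|$, and select the first $k_i$ columns of the round with $(g_j,u)\ge\sqrt{\Lambda/2}$. The expected number of such columns exceeds $2k_i$, so the selection fails with probability at most $e^{-k_i/4}$. Note that $k_i\ge\rho k/\log_2M=k^{1-o(1)}$.

Let $\Theta$ be the sum of the selected scores. Form $x^{i+1}$ from $x^i$ by giving each selected column the weight $\|r^i\|/\Theta$. Then
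$$
Gx^{i+1}=Gx^i+r^i+s_i\xi,\qquad s_i\equiv\|x^{i+1}-x^i\|\le\epsilon_i\Big(\frac{2M}{k_i\Lambda}\Big)^{1/2}\le C_12^{i/2}\epsilon_i,\tag{4.1}
$$
where $C_1=2/\sqrt{\rho c}$. Conditional on the past and the scores, $\xi$ is a standard gaussian vector on $u^\perp$.

**Decay of the error.** Let $\Delta_i\equiv\kappa_i-\kappa_{i+1}=2^{-i}h$. Since $Gx^i+r^i\ge\kappa_i$ entrywise, we have $r^{i+1}\le(s_i|\xi|-\Delta_i)_+$ entrywise. We use the inequality $(y-\Delta_i)_+\le y^2/\Delta_i$ together with gaussian concentration. Except with probability $O(Me^{-(\log M)^2/2})$, we get
$$
\|\xi\|_\infty\le\log M,\qquad\|r^{i+1}\|\le\frac{\sqrt{3M}\,s_i^2}{\Delta_i}+s_i\log M.
$$
If $s_i\log M\le\Delta_i$, then $r^{i+1}=0$. Otherwise $s_i\log M\le s_i^2(\log M)^2/\Delta_i\le\sqrt Ms_i^2/\Delta_i$. In both cases (4.1) gives
$$
\epsilon_{i+1}\le\frac{3s_i^2}{\Delta_i}\le C_24^i\epsilon_i^2,\qquad C_2\equiv\max\{1,3C_1^2/h\}.
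$$
With high probability this holds in all $I$ rounds. The numbers $a_i\equiv C_24^{i+1}\epsilon_i$ then satisfy $a_{i+1}\le a_i^2$. For $\epsilon\le1/(8C_2)$ we conclude that $\epsilon_i\le4^{-i}\epsilon$ and $\epsilon_I\le2^{-2^I}\le1/M$.

Hence every entry of $Gx^I$ is at least $\kappa+h-M^{-1/2}$. Also $1\le\|x^I\|^2=1+\sum_is_i^2\le1+2C_1^2\epsilon^2$. For $\epsilon$ small enough, $x^I/\|x^I\|$ is a solution with margin $\kappa$. ∎

## 5. Existence of binary weights

In this section we prove Theorem 1.8(a), by comparison with a planted model.

*Proof of Theorem 1.8(a).* We may assume that $\mu=f\gamma$ with $\log f$ bounded and $h\equiv\mathsf{KL}(\mu)<c$. Indeed, we can mix $\mu$ with a small multiple of $\gamma$, clip the density to $[1/R,R]$, and renormalize. By dominated convergence, the effect of clipping on the entropy and in $\mathbb W_2$ vanishes as $R\to\infty$.

Form $k$ disjoint groups of $n=\lfloor N/k\rfloor$ columns. Let $\Omega\subseteq\Sigma_{N,k}$ consist of the $n^k$ vectors that use one column from each group. Define
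$$
\mathcal Z\equiv n^{-k}\sum_{x\in\Omega}\prod_{a=1}^Mf\big((g^a,x)\big),\qquad d\mathbb Q\equiv\mathcal Z\,d\mathbb P.
$$
To sample from $\mathbb Q$, choose $x^*\in\Omega$ uniformly and tilt each row by $f((g^a,x^*))$. The variables $(g^a,x^*)$ are then i.i.d. with law $\mu$. The columns outside $x^*$ remain independent standard gaussians.

For $S\subseteq[k]$, put $q=|S|/k$. Let $Y_a^S$ be the contribution to $(g^a,x^*)$ from the groups in $S$. Let $f_q(y)\equiv\int f(y+\sqrt{1-q}\,z)\,d\gamma(z)$. The $|S|$ corresponding entries of row $a$ have density $f_q(Y^S_a)$ with respect to $\gamma^{\otimes|S|}$. So their relative entropy is
$$
h_{|S|}\equiv\mathbb E_{\mathbb Q}\log f_q(Y_a^S).
$$
By exchangeability, the chain rule and convexity of relative entropy, the increments $h_j-h_{j-1}$ are nondecreasing. Since $h_0=0$ and $h_k=h$, this gives $h_{|S|}\le qh$.

Fix $\delta>0$. There are only $2^k=e^{o(M)}$ sets $S$. So by Hoeffding's inequality, with $\mathbb Q$-probability tending to one,
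$$
\sum_a\log f_q(Y_a^S)\le(qh+\delta)M\quad\text{for all }S.
$$
Sort the $x\in\Omega$ by the set $S$ of groups in which they agree with $x^*$. On the above event, since $k\log n\ge hM$,
$$
\mathbb E_{\mathbb Q}[\mathcal Z\mid x^*\text{ and its columns}]\le\sum_Sn^{-|S|}\prod_af_q(Y_a^S)\le2^ke^{\delta M}.
$$
By Markov's inequality, $\mathbb Q(\mathcal Z\le e^{2\delta M})\to1$.

Let $\mathcal D(G)\equiv\min_{x\in\Sigma_{N,k}}\mathbb W_2(\mu_G(x),\mu)$. The planted vector shows that $\mathbb Q(\mathcal D\le\epsilon)\to1$. Therefore $\mathbb P(\mathcal D\le\epsilon)\ge\frac12e^{-2\delta M}$.

On the other hand, $\mathcal D$ is $M^{-1/2}$-Lipschitz. If $\mathbb E\mathcal D\ge2\epsilon$, gaussian concentration would give $\mathbb P(\mathcal D\le\epsilon)\le e^{-\epsilon^2M/2}$. This is a contradiction for $\delta=\epsilon^2/8$. Since $\epsilon$ was arbitrary, $\mathbb E\mathcal D\to0$. ∎

## 6. Confinement of Lipschitz algorithms

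In this section we prove Theorem 1.8(c), in four steps:

- In §6.1 we reduce to the law of a single inner product.
- In §6.2 we define the active columns and extract the drift.
- In §6.3 we show that the remaining part has independent gaussian increments.
- In §6.4 we assemble a drift that satisfies the budget.

Fix a Lipschitz algorithm. Projecting $\mathcal A$ onto the convex hull of $\Sigma_{N,k}$ increases neither $L$ nor $\|\mathcal A-\sigma\|$. So we may assume that $A\equiv\sqrt k\,\mathcal A$ satisfies
$$
A\in[0,1]^N,\qquad\sum_jA_j=k,\qquad\|A-\sqrt k\,\sigma\|=o(\sqrt k).\tag{6.1}
$$

### 6.1. Concentration

The laws $\mathbb E\mu_G(\sigma)$ are tight by Lemma 2.1. Pass to a subsequence along which they converge weakly to some $\nu$.

**Lemma 6.1.** *We have $\mathbb W_1(\mu_G(\sigma),\nu)\to0$ in probability.*

*Proof.* Let $\mathcal U$ be the set of matrices that satisfy the bound of Lemma 2.1 with $R=2$, and for which $\|\mathcal A-\sigma\|\le\iota$. Let $\iota\to0$ slowly enough that $\mathbb P(\mathcal U)\to1$. For a bounded $1$-Lipschitz function $\phi$, put $F(G)=\int\phi\,d\mu_G(\sigma(G))$. For $G,G'\in\mathcal U$,
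$$
|F(G)-F(G')|\le L'\|G-G'\|_F+2C\iota,\qquad L'\equiv M^{-1/2}+CL\to0.
$$
So on $\mathcal U$, the function $F$ is within $2C\iota$ of the $L'$-Lipschitz function $\inf_{G'\in\mathcal U}\{F(G')+L'\|G-G'\|_F\}$. Gaussian concentration gives $F\to\int\phi\,d\nu$ in probability. Second moments are bounded on $\mathcal U$, so the convergence holds in $\mathbb W_1$. ∎

**It remains to show that $\nu\in\mathcal M(c)$.**

### 6.2. Active columns and the drift

Let $(G_t)_{0\le t\le1}$ be a matrix Brownian motion with $G_1=G$, rows $g_t^a$, and filtration $\mathcal F_t$. Let $m_t\equiv\mathbb E[A(G)\mid\mathcal F_t]$. Viewing $dG_t$ as a vector in $\mathbb R^{MN}$, the Clark--Ocone formula gives $dm_t=J_t\,dG_t$ with $J_t=\mathbb E[\nabla A(G)\mid\mathcal F_t]$. Thus
$$
\|J_t\|_{\rm op}\le L\sqrt k,\qquad\mathbb E\int_0^1\|J_t\|_F^2\,dt\le k.\tag{6.2}
$$
The function $\chi(t)\equiv\mathbb E\|m_t\|^2/k$ is continuous and nondecreasing, takes values in $(0,1]$, and satisfies $\chi(1)\to1$.

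Fix an integer $D$, and choose $0=t_0<\dots<t_D=1$ with $t_d\chi(t_d)=(d/D)\chi(1)$. Since $\|m_t\|/\sqrt k$ is a bounded $L$-Lipschitz function of $G_t$, it concentrates. Hence
$$
\frac{t_d\|m_{t_d}\|^2}{k}=\frac dD+o(1).\tag{6.3}
$$

Now fix $\eta\in(0,1/20]$. In what follows, $o(1)$ refers to $N\to\infty$ with $\eta$ fixed. We write $o_\eta(1)$ for an error that vanishes when $N\to\infty$ and then $\eta\to0$. Define the **active set** and its associated martingale by
$$
T_t\equiv\Big\{j:\max_{s\le t}m_{s,j}\ge\eta\Big\},\qquad w_{t,j}\equiv(m_{t,j}-\eta)\mathbf 1\{j\in T_t\}.
$$
A column that becomes active at a positive time does so with $m_{t,j}=\eta$. So $w$ is a continuous martingale with $w_0\ge0$. It satisfies $dw_t=H_t\,dG_t$, where $H_t$ is $J_t$ with the rows outside $T_t$ set to zero.

**Lemma 6.2.** *We have $\eta|T_1|\le(1+o(1))k$. For $1\le d\le D$, we have*
$$
\eta|T_1\setminus T_{t_d}|\le\Big(1-\frac dD+\eta+o(1)\Big)k.
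$$

*Proof.* The maximal inequality gives $\mathbb P(j\in T_1)\le m_{0,j}/\eta$, so $\mathbb E|T_1|\le k/\eta$. By (6.2), the martingale $(\mathbf 1,w_t-w_0)$ has second moment at most $L^2k\,\mathbb E|T_1|=o(k^2)$. Therefore, uniformly in $t$,
$$
\sum_{j\in T_t}m_{t,j}=\eta|T_t|+(\mathbf 1,w_0)+o(k).\tag{6.4}
$$
The left side is at most $k$, which gives the first claim. It is also at least $\sum_{j\in T_t}m_{t,j}^2\ge\|m_t\|^2-\eta k$. Subtract (6.4) at $t=t_d$ from (6.4) at $t=1$, and use (6.3) with $t_d\le1$. This gives the second claim. ∎

We distribute the active columns into batches of size at most $n\equiv\lfloor k/(D\eta)\rfloor$. Let $I_d$ consist of the $n$ smallest elements of $T_{t_d}\setminus(I_1\cup\dots\cup I_{d-1})$, or of all its elements if there are fewer. Define vectors in $\mathbb R^M$ by
$$
Y^d\equiv\frac{\eta\,G_{t_d}\mathbf 1_{I_d}}{\sqrt k},\qquad X_t\equiv\frac{G_tw_t}{\sqrt k},\qquad Z^d\equiv X_{t_d}-X_{t_{d-1}}.
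$$
Both $Y^d$ and $Z^d$ are $\mathcal F_{t_d}$-measurable.

**Proposition 6.3 (drift budget).** *We have*
$$
\frac1{\sqrt M}\Big\|G\sigma-\sum_{d=1}^D(Y^d+Z^d)\Big\|=o_\eta(1),\qquad\frac{\|Y^d\|}{\sqrt M}\le\frac{\sqrt{2c}}{D}+o_\eta(1).
$$

*Proof.* Apply Lemma 2.1 to $G_{t_d}/\sqrt{t_d}$ with $R=1/(D\eta)$. With high probability,
$$
\frac{\|Y^d\|}{\sqrt M}\le\eta\sqrt R\,\big(3+\sqrt{2Rc}\big)=\frac{\sqrt{2c}}D+3\sqrt{\frac\eta D}.
$$
This is the second claim.

Let $I_*\equiv T_1\setminus(I_1\cup\dots\cup I_D)$. Suppose that $d\ge1$ is the last index with $I_1\cup\dots\cup I_d=T_{t_d}$. All later batches are then full, so $|I_*|=|T_1\setminus T_{t_d}|-(D-d)n$. If there is no such index, then $|I_*|=|T_1|-Dn$. In both cases, Lemma 6.2 gives $|I_*|\le2k$ with high probability.

Let $\hat A\equiv w_1+\eta\mathbf 1_{T_1}$, which is $A$ with the entries outside $T_1$ set to zero. Since $X_0=0$,
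$$
G\sigma-\sum_d(Y^d+Z^d)=\frac{G(\sqrt k\,\sigma-\hat A)}{\sqrt k}+\frac{\eta\,G\mathbf 1_{I_*}}{\sqrt k}+\sum_d\frac{\eta\,(G-G_{t_d})\mathbf 1_{I_d}}{\sqrt k}.
$$
We bound the three terms on the right.

- Outside $T_1$ we have $A_j<1/2$, so $\|\sqrt k\,\sigma-\hat A\|\le2\|\sqrt k\,\sigma-A\|=o(\sqrt k)$. With high probability this vector has at most $3k/\eta$ nonzero entries. The first term is thus $o(\sqrt M)$ by Lemma 2.1.
- The second term is $O(\eta\sqrt M)$ by Lemma 2.1 with $R=2$.
- Since $I_d$ is independent of $G-G_{t_d}$, each summand of the third term has mean squared norm at most $M\eta^2n/k\le\eta M$.

This proves the first claim. ∎

### 6.3. Gaussian increments

**Proposition 6.4.** *Let $\zeta_1,\dots,\zeta_M$ be $\mathcal F_{t_{d-1}}$-measurable complex variables with $|\zeta_a|\le1$. Then*
$$
\mathbb E\Big[\frac1M\sum_{a=1}^M\zeta_a\big(e^{iuZ^d_a}-e^{-u^2/(2D)}\big)\Big]=o_\eta(1),
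$$
*uniformly in the $\zeta_a$ and locally uniformly in $u\in\mathbb R$.*

*Proof.* **The common clock.** Define
$$
V_t\equiv\frac1k\int_0^t\big(\|w_s\|^2+s\|H_s\|_F^2\big)\,ds.
$$
While $|T_t|\le2k/\eta$, we have $\|w_t-m_t\|^2\le\eta^2|T_t|+\eta k\le3\eta k$, and so $\|w_t\|\le(1+\sqrt{3\eta})\sqrt k$. By Lemma 6.2, this holds for all $t$ with high probability.

By Itô's formula, $t\|w_t\|^2/k-V_t$ is a local martingale started from zero. Its quadratic variation is at most $4L^2\sup_s\|w_s\|^2/k=o(1)$. Together with (6.3), this gives
$$
V_{t_d}=\frac dD+o_\eta(1),\qquad V_1\le(1+\sqrt{3\eta})^2+o(1).\tag{6.5}
$$
Let $\tau$ be the first time that $|T_t|>2k/\eta$ or $V_t\ge2$. Since $\eta\le1/20$, we have $\mathbb P(\tau\le1)\to0$.

**The individual rows.** Let $H^a_t$ be the $N\times N$ block of $H_t$ that multiplies $dg^a_t$. By Itô's formula, the coordinate $X_{t,a}=(g^a_t,w_t)/\sqrt k$ has drift $k^{-1/2}\operatorname{tr}H_t^a$, and
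$$
d\langle X_{\cdot,a}\rangle_t=\frac1k\Big(\|w_t\|^2+\|H_t^\top g_t^a\|^2+2(g_t^a,H_t^aw_t)\Big)dt.
$$
So the drift, and the difference between the rates of $\langle X_{\cdot,a}\rangle$ and $V$, are both bounded by
$$
e_t^a\equiv\frac{|\operatorname{tr}H_t^a|}{\sqrt k}+\frac{2|(g_t^a,H_t^aw_t)|}{k}+\frac{\big|\|H_t^\top g_t^a\|^2-t\|H_t\|_F^2\big|}{k}.
$$
We claim that
$$
\mathbb E\int_0^{\tau\wedge1}\frac1M\sum_ae_t^a\,dt\to0.\tag{6.6}
$$

Fix $K$. For $t>0$, let $\mathcal E_t$ be the event that $G_t/\sqrt t$ satisfies the bounds of Lemmas 2.1 and 2.2 with $R=2/\eta$. Work on $\mathcal E_t\cap\{t<\tau\}$, and let $C$ denote constants depending only on $\eta$ and $c$. The rows of $H_t$ vanish outside $T_t$, so Cauchy--Schwarz gives
$$
\sum_a|\operatorname{tr}H^a_t|\le\sqrt{M|T_t|}\,\|H_t\|_F\le C\sqrt{Mk}\,\|H_t\|_F,
$$
$$
\sum_a|(g_t^a,H_t^aw_t)|\le\|(G_t)_{T_t}\|_F\,\|H_t\|_F\,\|w_t\|\le Ck\sqrt M\,\|H_t\|_F.
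$$
For the last term of $e^a_t$, apply Lemma 2.2 with $Q=H_tH_t^\top$. This matrix is supported on $T_t\times T_t$, and $\|Q\|_{\rm op}\le L^2k$. Altogether,
$$
\frac1M\sum_ae^a_t\le C\Big(\frac{\|H_t\|_F}{\sqrt M}+\frac{\|H_t\|_F^2}{k\sqrt K}+KL^2\Big).
$$
By (6.2), the expected time integral of the right side is at most $C(\sqrt{k/M}+K^{-1/2}+KL^2)$.

Off $\mathcal E_t$, the integrand is at most $1+\|G_t\|_F^2$ times a polynomial in $M$ and $N$. We have $\mathbb P(\mathcal E_t^c)\le3e^{-M}$ for each $t$, and $\log N=o(M)$. So this contribution vanishes by Cauchy--Schwarz. Sending $N\to\infty$ and then $K\to\infty$ proves (6.6).

**Conclusion.** For $t\ge s\equiv t_{d-1}$, let
$$
\Phi^a_t\equiv\exp\Big\{iu\big(X_{t\wedge\tau,a}-X_{s\wedge\tau,a}\big)+\frac{u^2}2\big(V_{t\wedge\tau}-V_{s\wedge\tau}\big)\Big\}.
$$
This process is bounded by $e^{u^2}$. By Itô's formula, its drift has modulus at most $e^{u^2}(|u|+u^2)\,e^a_t\,\mathbf 1\{t<\tau\}$. Hence (6.6) gives
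$$
\mathbb E\Big[\frac1M\sum_a\zeta_a(\Phi^a_{t_d}-1)\Big]\to0.
$$
The proposition now follows from (6.5) and $\mathbb P(\tau\le1)\to0$. ∎

### 6.4. Conclusion of the hardness proof

*Proof of Theorem 1.8(c).* Let $\eta=\eta_N\to0$ slowly enough that the errors in Propositions 6.3 and 6.4 tend to zero. Choose $a\in[M]$ uniformly at random. By these propositions, the vectors $(Y^d_a,Z^d_a)_{d\le D}$ are tight, and any subsequential limit $(Y_d,Z_d)_{d\le D}$ has the following properties:

- $\sum_d(Y_d+Z_d)$ has law $\nu$;
- $\mathbb E[Y_d^2]\le2c/D^2$;
- $Z_d$ is centered gaussian with variance $1/D$, and is independent of $(Y_i,Z_i)_{i<d}$.

For the last property, take $\zeta_a$ to be a complex exponential of a linear combination of $(Y^i_a,Z^i_a)_{i<d}$.

Using independent Brownian bridges, construct a Brownian motion $B$ with $B_{d/D}-B_{(d-1)/D}=Z_d$. Enlarge its filtration by revealing $Y_d$ at time $d/D$. By the last property, $B$ remains a Brownian motion in this filtration.

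Put $b_t=DY_d$ on $[d/D,(d+1)/D)$ for $1\le d<D$, and $b_t=0$ otherwise. Then $b$ is a drift with $\mathbb E[b_t^2]\le2c$, and
$$
B_1+\int_0^1b_t\,dt=\sum_{d=1}^D(Y_d+Z_d)-Y_D.
$$
Hence $\mathbb W_2(\nu,\mu(b))\le\sqrt{2c}/D$. Since $\nu$ does not depend on $D$, we conclude that $\nu\in\mathcal M(c)$. Lemma 6.1 completes the proof. ∎

## 7. Algorithmic thresholds for binary weights

In this section we deduce Corollary 1.5. For a drift $b$, write $X_t\equiv B_t+\int_0^tb_s\,ds$.

*Proof of Corollary 1.5(a).* The function $(\kappa-y)_+$ is Lipschitz, so the claims about $\ell_\kappa$ follow from Theorem 1.8. It remains to bound $c_\kappa^{\rm Lip}$.

**Finiteness.** Let $R_t$ be a three-dimensional Bessel process started from $1$, so that $dR_t=dt/R_t+dB_t$. We have $\sup_{t\le1}\mathbb E[R_t^{-2}]<\infty$. Indeed, $|y|^{-2}$ is locally integrable in $\mathbb R^3$, and the heat kernel started from a unit vector is uniformly bounded on $\{|y|\le1/2\}$. The drift $b_t=1/R_t+1+\kappa$ gives $X_1=R_1+\kappa\ge\kappa$. So $c_\kappa^{\rm Lip}<\infty$.

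**Strict inequality.** Suppose that $c_\kappa^{\rm Lip}\le c_\kappa$. Then there are drifts $b^n$ with $\mathbb E[(b_t^n)^2]\le2c_\kappa+1/n$ and $\int(\kappa-y)_+\,d\mu(b^n)\to0$. By (1.2), the laws $\mu(b^n)$ are tight, and every limit has relative entropy at most $c_\kappa$. Every limit is also supported on $[\kappa,\infty)$. The only such law is $\mu_*\equiv\gamma(\,\cdot\mid[\kappa,\infty))$, so $\mu(b^n)\to\mu_*$ weakly.

Fix $r\in(0,1)$. For each $n$, write $X_1=Y+rZ+E$. Here $Y=X_{1-r^2}$, the variable $Z$ is a standard gaussian independent of $Y$, and $E=\int_{1-r^2}^1b^n_t\,dt$. We have $\mathbb E[E^2]\le Cr^4$, so $\mathbb P(|E|\ge r)\le Cr^2$.

A gaussian change of measure and Hölder's inequality give $\mathbb P(Z\le y+4)\le C\,\mathbb P(Z\le y)^{3/4}$ for all $y$. Averaging over $Y$ and using Jensen's inequality,
$$
\begin{aligned}
\mathbb P(X_1<\kappa+r)&\le\mathbb P(Y+rZ\le\kappa+2r)+Cr^2\\
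&\le C\,\mathbb P(Y+rZ\le\kappa-2r)^{3/4}+Cr^2\\
&\le C\big(\mathbb P(X_1\le\kappa-r)+Cr^2\big)^{3/4}+Cr^2.
\end{aligned}
$$
Letting $n\to\infty$ gives $\mu_*([\kappa,\kappa+r))\le Cr^{3/2}$. This is false for small $r$, because $\mu_*$ has positive density at $\kappa$. ∎

*Proof of Corollary 1.5(b).* The second moment is $\mathbb W_2$-continuous and $\mathbb W_1$-lower semicontinuous, and $\mathcal K(c)$ is $\mathbb W_1$-compact. By Theorems 1.7 and 1.8, it therefore suffices to minimize the second moment over $\mathcal K(c)$ and over $\mathcal M(c)$.

A law with second moment $v$ has relative entropy at least $(v-1-\log v)/2$, with equality for the centered gaussian. So the minimum over $\mathcal K(c)$ is $\lambda(c)$.

Now suppose $\mathbb E[b_t^2]\le2c$ for a.e. $t$. Then $v(t)\equiv\mathbb E[X_t^2]$ satisfies
$$
v'(t)=1+2\,\mathbb E[X_tb_t]\ge1-2\sqrt{2c\,v(t)}.
$$
The right side is decreasing in $v$. Hence $v\ge v_*$, where $v_*$ solves the corresponding equation with $v_*(0)=0$. Equality holds for the drift $b_t=-(2c/v_*(t))^{1/2}X_t$. This drift is well defined, since its coefficient is $O(t^{-1/2})$.

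Put $z=1-2\sqrt{2cv_*}$. Separating variables gives $z-1-\log z=4ct$. Thus $z(1)=\lambda(2c)$, and $v_*(1)=(1-\lambda(2c))^2/(8c)$. ∎
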